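# The optimal smallness condition for the parabolic conormal problem on Reifenberg-flat domains

Claude

*Autonomous unpublished manuscript*

**Abstract.** Dong, Jung and Kim proved weighted mixed-norm estimates for the parabolic conormal problem with time-measurable coefficients. They require the flatness of the boundary and the spatial mean oscillation of the coefficients to lie below an unspecified threshold. We determine the optimal order of this threshold. It is $c(d,\delta)/\max\{p,p'\}$ in $L_p$, and it is inversely proportional to the $A_\infty$ constants in weighted spaces. We also remove the restriction to large $\lambda$, and we extend the theorem to coefficients that are merely measurable in time and in one variable spatial direction.

## 1. Introduction

### 1.1. Setting

Let $\Omega\subset\mathbb R^d$ be a domain and $\mathcal Q=\mathbb R\times\Omega$. For $X=(t,x)$ put
$$Q_r(X)=(t-r^2,t+r^2)\times B_r(x),\qquad C_r(X)=Q_r(X)\cap\mathcal Q,\qquad \Omega_r(x)=\Omega\cap B_r(x).$$
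A real measurable matrix $a(t,x)$ is *$\delta$-elliptic* if $a\xi\cdot\xi\ge\delta|\xi|^2$ and $|a|\le\delta^{-1}$. Symmetry is not assumed. For such $a$ we study
$$\mathcal P_\lambda u:=u_t-\operatorname{div}(aDu)+\lambda u=D_t^{1/2}h+\operatorname{div}g+f\quad\text{in }\mathcal Q\tag{1.1}$$
with the conormal boundary condition. Here $D_t^{1/2}$ has symbol $-|\tau|^{1/2}$. We write $H$ for the Hilbert transform in $t$.

Let $1<p,q<\infty$, $\omega_1\in A_p(\mathbb R^d)$ and $\omega_2\in A_q(\mathbb R)$, with $[\omega_1]_{A_p}+[\omega_2]_{A_q}\le K$. Put $\sigma_1=\omega_1^{1/(1-p)}$ and $\sigma_2=\omega_2^{1/(1-q)}$. Define
$$\mathbb X=L_q\big(\mathbb R,\omega_2dt;L_p(\Omega,\omega_1dx)\big),\qquad \mathbb H=\{u:\ u,\,Du,\,D_t^{1/2}u\in\mathbb X\}.$$
The spaces $\mathbb X'$ and $\mathbb H'$ are defined in the same way with $p',q',\sigma_1,\sigma_2$. As in [DJK], $u\in\mathbb H$ *solves* (1.1) if, for all $\varphi\in\mathbb H'$,
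$$\mathcal B_\lambda(u,\varphi):=\int_{\mathcal Q}\big(-HD_t^{1/2}u\,D_t^{1/2}\varphi+aDu\cdot D\varphi+\lambda u\varphi\big)=\int_{\mathcal Q}\big(hD_t^{1/2}\varphi-g\cdot D\varphi+f\varphi\big).\tag{1.2}$$

**Assumption A($\gamma$).** There is $R_0>0$ with the following property. Let $r\le R_0$ and $X=(t,x)$, where $B_{2r}(x)\subset\Omega$ or $x\in\partial\Omega$. Then there are a unit vector $\nu$ and a $\delta$-elliptic $\bar a$ depending only on time such that
$$\int_{C_r(X)}|a-\bar a|\le\gamma|Q_r|,\tag{1.3}$$
and, if $x\in\partial\Omega$,
$$\{y\in B_r(x):(y-x)\cdot\nu>\gamma r\}\subset\Omega_r(x)\subset\{y:(y-x)\cdot\nu>-\gamma r\}.\tag{1.4}$$

**Assumption B($\gamma$).** The same holds, except that $\bar a$ need only be *layered in the direction $\nu$*. This means that $\bar a$ is a measurable function of time and $y\cdot\nu$, and that $\bar a\nu\cdot\nu$ depends on only one of these two variables.

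Assumption 2.6($\gamma_0$) of [DJK] implies A($2d\gamma_0$), and A($\gamma$) implies B($\gamma$).

### 1.2. Previous results

The best previous result for (1.1) is due to Dong, Jung and Kim [DJK, Theorem 2.8]. They prove unique solvability in $\mathbb H$ under their Assumption 2.6($\gamma_0$), for some $\gamma_0(d,\delta,p,q,K)>0$ and for $\lambda>\lambda_0(d,\delta,p,q,K,R_0)$. The size of $\gamma_0$ is not specified. Their proof uses a level-set argument, which gives thresholds that are exponentially small in $p$; see the discussion of this method in [BBDL].

The elliptic conormal problem on rough domains was treated by Byun and Wang [BW], Dong and Kim [DK2], and Dong and Li [DL], also with unspecified thresholds. The last two papers allow coefficients measurable in one direction. Fang and Phan [FP] treat parabolic conormal problems with singular-degenerate coefficients, which is a different direction from ours.

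The sharp rate $1/p$ is known for elliptic equations in the interior [BDGP], and for the elliptic Dirichlet problem on domains with small *Lipschitz* constant [BBDL]. I know of no such result on Reifenberg-flat domains in general dimension, even for the Neumann Laplacian.

### 1.3. New results

Let $[w]_\infty=\sup_J w(J)^{-1}\int_J M(w1_J)$ be the Fujii–Wilson $A_\infty$ constant, the supremum being over cubes. Set
$$\Theta=\max\big\{p[\omega_1]_\infty,\ p'[\sigma_1]_\infty,\ q[\omega_2]_\infty,\ q'[\sigma_2]_\infty\big\}.$$
We have $\Theta\le N(d,p,q,K)$. Without weights, $\Theta=\max\{p,p',q,q'\}$.

**Theorem 1.** *There is $c=c(d,\delta)>0$ with the following property. Suppose A($\gamma$) holds with*
$$\gamma\le c/\Theta .$$
*Then for every $\lambda>0$ and all $h,g,f\in\mathbb X$, problem (1.1) has a unique solution $u\in\mathbb H$, and*
$$\|D_t^{1/2}u\|_{\mathbb X}+\|Du\|_{\mathbb X}+\sqrt\lambda\|u\|_{\mathbb X}\le N\big(\|h\|_{\mathbb X}+\|g\|_{\mathbb X}+\lambda^{-1/2}\|f\|_{\mathbb X}\big).$$
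*Here $N$ depends only on $d,\delta,p,q,K$ and $\min\{1,\lambda R_0^2\}$.*

**Theorem 2.** *The conclusion of Theorem 1 also holds under B($\gamma$), provided $\gamma\le\gamma_0$ for a suitable $\gamma_0(d,\delta,p,q,K)>0$.*

**Theorem 3 (optimality).** *Let $d\ge2$, $2\le q\le p$ and $0<\kappa\le\min\{2,p/10\}$. Let $\omega_1=(x_1^2+x_2^2)^{(\kappa-2)/2}$ and $\omega_2=1$. There are pairs $(\Omega,a)$ satisfying A($\gamma$), with $\delta=1/2$ and $\gamma\le N(d)/\Theta$, for which solvability in $\mathbb H$ fails for every $\lambda>0$. One can take either $a=I$ or $\Omega=\mathbb R^d$.*

The choice $\kappa=2$ is the unweighted case, while $[\omega_1]_\infty\to\infty$ as $\kappa\to0$. Thus Theorem 1 is optimal jointly in $p$ and $\omega_1$, up to the value of $c$. I do not claim optimality in $(q,\omega_2)$ separately, or a sharp threshold in Theorem 2.

### 1.4. Method and quoted tools

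Assumption A($\gamma$) gives closeness to a flat problem only in $L_1$. Neither (1.3) nor (1.4) self-improves in the manner of John–Nirenberg, so energy estimates give an error of order $\gamma^{1/2}$. The main step, Proposition 4.1, obtains an error of order $\gamma$ by using duality twice, in the spirit of the Aubin–Nitsche trick. The reflection of test functions is taken from [DK2]. The use of half derivatives in the boundary strip is taken from [DJK].

Let $E=E(\Omega)$ denote $\mathbb H$ for $p=q=2$ without weights. We quote three results.

* **(K1)** [DJK, Theorem 3.1]. For any domain, any $\delta$-elliptic $a$ and any $\lambda>0$, the map $u\mapsto\mathcal B_\lambda(u,\cdot)$ is an isomorphism $E\to E^*$. Its inverse has norm at most $N(d,\delta,\lambda)$.
* **(K2)** [DJK, Proposition 3.3], based on [DK1]. Let $\Omega=\mathbb R^d$, $\lambda=1$ and $1<p<\infty$, and let $a$ be layered. Then (1.1) is uniquely solvable in unweighted $L_p$, and $\|(D_t^{1/2}u,Du,u)\|_p\le N(d,\delta,p)\|(h,g,f)\|_p$.
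* **(K3)** [HPR, Theorem 2.3]. Let $w\in A_\infty(\mathbb R^n)$ and $0<\varepsilon\le(2^{n+1}[w]_\infty)^{-1}$. Then $|J|^{-1}\int_Jw^{1+\varepsilon}\le2(|J|^{-1}\int_Jw)^{1+\varepsilon}$ for all cubes $J$.

We also use standard Calderón–Zygmund theory, weighted inequalities and extrapolation [GR].

Both assumptions are invariant under $a(t,x)\mapsto a^T(-t,x)$. Hence everything proved for $\mathcal P_\lambda$ also holds for its adjoint.

## 2. Preliminaries

In Sections 2–6, at least B($\gamma$) holds, with $\gamma$ small depending on $d$ and $\delta$. In Sections 2–5, constants $N$ depend only on $d$, $\delta$ and any displayed subscripts. We write
$$\langle f\rangle_{m,Q}=\Big(|Q|^{-1}\int_{Q\cap\mathcal Q}|f|^m\Big)^{1/m}.$$
The parabolic, spatial and temporal maximal operators are $M$, $M_x$ and $M_t$. They act on zero extensions. A function is *supported in* an open set $U\subset\mathbb R^{d+1}$ if it vanishes outside a compact subset of $U$. It need not vanish on $\mathbb R\times\partial\Omega$.

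### 2.1. Geometry

**Lemma 2.1.** *Let $z\in\overline\Omega$ and $10r\le R_0$.*

(a) *We have $|\Omega_r(z)|\ge r^d/N$ and $\int_{\Omega_r(z)}\operatorname{dist}(y,\partial\Omega)^{-1/2}dy\le Nr^{d-1/2}$.*

(b) *If $z\in\partial\Omega$, and $\nu,\nu'$ satisfy (1.4) at $z$ with radii $r$ and $\theta r$, $\theta<1$, then $\theta|\nu-\nu'|\le4\gamma$.*

(c) *At every Lebesgue point $x\in\Omega_r(z)$ of $u\in W^1_1(\Omega_{10r}(z))$,*
$$r^{-d}\int_{\Omega_r(z)}|u(x)-u(y)|\,dy\le N\int_{\Omega_{10r}(z)}\frac{|Du(y)|}{|x-y|^{d-1}}\,dy.\tag{2.1}$$

*Proof.* (a) The first bound follows from (1.4), since $B_{r/2}(z)$ either lies in $\Omega$ or meets $\partial\Omega$.

Let $z\in\partial\Omega$, $\rho\le R_0$ and $\gamma\le\varepsilon<1$. By (1.4), $\partial\Omega\cap B_\rho(z)$ is covered by $N\varepsilon^{1-d}$ balls of radius $\varepsilon\rho$ centred on $\partial\Omega$. Fix $\varepsilon(d)$ with $N\le\varepsilon^{-1/3}$ and iterate. For $\ell\le\rho$, the $\ell$-neighbourhood of this set then has measure at most $N(\ell/\rho)^{2/3}\rho^d$. This gives the second bound.

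(b) Otherwise the point $z+\frac{\theta r}2\frac{\nu-\nu'}{|\nu-\nu'|}$ would lie in $\Omega$ by (1.4) for $r$, and outside $\Omega$ by (1.4) for $\theta r$.

(c) The claim is classical if $B_r(z)\subset\Omega$. It is also clear if $d=1$, where $\Omega_r(z)$ is an interval. Otherwise fix $z_0\in\partial\Omega\cap B_r(z)$. Let $\hat x$ be a boundary point nearest to $x$, and put $\rho=|x-\hat x|<2r$. Let $G(y,\ell)$ be the convex set on the left of (1.4), with centre $y$ and radius $\ell$. Consider the chain
$$B_\rho(x),\ G(\hat x,2\rho),\ G(\hat x,4\rho),\dots,G(\hat x,2^j\rho),\ G(z_0,8r),\qquad 2r\le2^j\rho<4r.$$
Since $|\Omega_\ell(y)\setminus G(y,\ell)|\le N\gamma\ell^d$, consecutive sets overlap in a fixed fraction of their measures. Apply the Poincaré inequality on each set and sum. This bounds $|u(x)-c|$ by the right side of (2.1), where $c$ is the mean of $u$ over $G(z_0,8r)$. The same bound at $y$, averaged over $y\in\Omega_r(z)$, completes the proof. ∎

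Suppose $R_0\ge10$. Then (2.1) and Young's inequality give $W_2^1(\Omega)\subset L_m(\Omega)$ for some finite $m(d)>2$. Also $H^{1/2}(\mathbb R;L_2)\subset L_m(\mathbb R;L_2)$. By Hölder's inequality,
$$\|u\|_{L_\mu(\mathcal Q)}\le N\|u\|_E\quad\text{for some }\mu=\mu(d)>2.\tag{2.2}$$

### 2.2. Null solutions

We call $u$ a *null solution* of $\mathcal P_\lambda$ in $U$ if $u,Du\in L_2(U'\cap\mathcal Q)$ for all $U'\Subset U$, and
$$\int_{\mathcal Q}(-u\varphi_t+aDu\cdot D\varphi+\lambda u\varphi)=0$$
for all $\varphi$ supported in $U$ with $\varphi,\varphi_t,D\varphi\in L_2(\mathcal Q)$. In that case $e^{\lambda t}u$ is a null solution of $\mathcal P_0$.

For $\eta\in C_0^\infty(U)$ we have $\eta u\in L_2(\mathbb R;W_2^1)$ and $(\eta u)_t\in L_2(\mathbb R;(W_2^1)^*)$. Hence $\eta u\in E$ by Plancherel's theorem. The usual energy estimate on concentric cylinders in $U$ is
$$\|Du\|_{L_2(C_\rho)}+\sqrt\lambda\|u\|_{L_2(C_\rho)}\le N(\rho'-\rho)^{-1}\|u\|_{L_2(C_{\rho'})},\qquad\rho<\rho'.\tag{2.3}$$

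**Lemma 2.2.** *Let $R_0\ge10$, $r\le1$ and $z\in E$. Suppose $|\mathcal B_1(z,\varphi)|\le A\|\varphi\|_E$ for all $\varphi\in E$ supported in $Q_r$. Then for $\eta\in C_0^\infty(Q_r)$,*
$$\|\eta z\|_E\le N_{\eta,r}\big(A+\|z\|_{L_1(C_r)}\big).$$

*Proof.* Let $\rho<\rho'\le r$, and let $\zeta$ be a standard cutoff between $Q_\rho$ and $Q_{\rho'}$. We have
$$\mathcal B_1(\zeta z,\varphi)=\mathcal B_1(z,\zeta\varphi)+\int_{\mathcal Q}\big(\zeta_tz\varphi+z\,aD\zeta\cdot D\varphi-\varphi\,aDz\cdot D\zeta\big).$$
Taking $\varphi=\zeta z$ gives
$$\|\zeta Dz\|_2^2\le N_\zeta\|z\|^2_{L_2(C_{\rho'})}+NA\|\zeta^2z\|_E.$$
The same identity with $\zeta^2$ in place of $\zeta$, together with (K1), gives
$$\|\zeta^2z\|_E\le N_\zeta\big(A+\|z\|_{L_2(C_{\rho'})}+\|\zeta Dz\|_2\big).$$
By these two bounds and (2.2), there is an absolute constant $k$ such that
$$\|z\|_{L_\mu(C_\rho)}\le N\|\zeta^2z\|_E\le N(\rho'-\rho)^{-k}\big(A+\|z\|_{L_2(C_{\rho'})}\big).$$
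Interpolate $L_2$ between $L_1$ and $L_\mu$, and absorb the $L_\mu$ norm by the standard iteration lemma [G, Lemma 6.1]. This bounds $z$ in $L_2$ on smaller cylinders. The last display then gives the claim. ∎

Let $u$ be a null solution of $\mathcal P_0$ in $Q_{10r}(X)$, with $x\in\overline\Omega$ and $10r\le R_0$. Then
$$\langle Du\rangle_{2,Q_{r/2}}\le Nr^{-1}\inf_c\langle u-c\rangle_{1,Q_r},\tag{2.4}$$
$$\inf_c\langle u-c\rangle_{m,Q_r}\le Nr\langle Du\rangle_{m,Q_{10r}}\qquad(1\le m\le\infty).\tag{2.5}$$
Estimate (2.4) is Lemma 2.2, rescaled. For (2.5), let $\bar u(t)$ be the mean of $u(t,\cdot)$ over $\Omega$ against a smooth bump adapted to $B_r(x)$. Then (2.1) controls $u-\bar u(t)$, and the equation gives $|\bar u'(t)|\le Nr^{-d-1}\int_{\Omega_r(x)}|Du|$.

### 2.3. Stopping cubes

A *cube* $P$ of side $\ell$ is the product of an interval of length $\ell^2$ and a spatial cube of side $\ell$. It has $2^{d+2}$ dyadic children. Let $X_P$ be its centre and put $P^*=Q_{2d\ell}(X_P)$. Then $P\subset Q_{d\ell}(X_P)$, and $R^*\subset P^*$ for every dyadic subcube $R$ of $P$.

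Let $\Phi\ge0$ be integrable on $P^*$, let $L\ge1$, and put $\Lambda=L\langle\Phi\rangle_{1,P^*}$. The *stopping cubes* of $(P,\Phi,L)$ are the maximal dyadic $R\subset P$ with $\langle\Phi\rangle_{1,R^*}>\Lambda$. They are proper subcubes of $P$. The weak $(1,1)$ bound for $M$, Lebesgue's theorem and maximality give the following.

* **(S1)** $\sum|R|\le N(d)L^{-1}|P|$. Fix $L_0(d)$ so that this is at most $|P|/2$ for $L=L_0$.
* **(S2)** $\Phi\le\Lambda$ a.e. on $(P\cap\mathcal Q)\setminus\bigcup R$.
* **(S3)** $\langle\Phi\rangle_{1,\tilde R^*}\le2^{d+2}\Lambda$ for every dyadic $\tilde R\subset P$ that contains a stopping cube.

Repeating the construction inside each stopping cube produces successive *generations*.

## 3. The flat problem

Let $\Pi=\mathbb R^d$ or $\Pi=\{x_1>\gamma\}$, and let $\bar a$ be layered in the direction $e_1$. Write $\bar{\mathcal P}_\lambda$ and $\bar{\mathcal B}_\lambda$ for the operator and form of $(\bar a,\Pi)$. In this section, norms are taken over subsets of $\mathbb R\times\Pi$. We write $x=(x_1,x')$ and $D'=D_{x'}$; these are absent if $d=1$.

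The even extension of $v$ across $\partial\Pi$ is denoted by $v^e$. It solves an equation in $\mathbb R^{d+1}$ with layered coefficients. To obtain this equation, extend $g_1$, $\bar a_{1j}$ and $\bar a_{j1}$ ($j\ge2$) oddly, and everything else evenly.

Let $\Gamma$ be the fundamental solution of $\partial_t-\Delta+1$. Then $\Gamma,D\Gamma\in L_m(\mathbb R^{d+1})$ for $1\le m<\frac{d+2}{d+1}$.

**Lemma 3.1.** *Let $2\le p<\infty$.*

(a) *Let $v\in E(\Pi)$ solve $\bar{\mathcal P}_1v=\operatorname{div}g+f$ with $g,f\in L_2\cap L_p$. Then $\|(D_t^{1/2}v,Dv,v)\|_p\le N_p\|(g,f)\|_p$. If $p>d+2$, the same bound holds for $\|v\|_\infty$.*

(b) *Let $v$ be a null solution of $\bar{\mathcal P}_1$ in $Q_r$, and let $\rho<r\le1$. Then*
$$\|v\|_{L_\infty(Q_\rho)}+\|Dv\|_{L_p(Q_\rho)}\le N_{p,\rho,r}\|v\|_{L_1(Q_r)}.$$

*Proof.* By reflection we work in $\mathbb R^{d+1}$.

(a) Apply the method of continuity in $L_2\cap L_p$ along the layered matrices $(1-\vartheta)I+\vartheta\bar a$. By (K2), the $L_2$ and $L_p$ solutions coincide. The $L_\infty$ bound follows from
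$$v=\Gamma*\big(\operatorname{div}(g+(\bar a-I)Dv)+f\big).\tag{3.1}$$

(b) For a cutoff $\eta$, the function $\eta v$ solves the equation in (a) with
$$g=-v\,\bar aD\eta,\qquad f=v\eta_t-\bar aDv\cdot D\eta.\tag{3.2}$$
Lemma 2.2 bounds $v$ and $Dv$ locally in $L_2$. Suppose they are locally bounded in $L_m$, and let $0\le1/m-1/m_1<1/(d+2)$. Formula (3.1) for $\eta v$ bounds $v$ locally in $L_{m_1}$.

Put $z=\Gamma*f$. Then $Dz\in L_2\cap L_{m_1}$ and $\bar{\mathcal P}_1(\eta v-z)=\operatorname{div}(g+(\bar a-I)Dz)$. If $m_1<\infty$, part (a) bounds $D(\eta v)$ in $L_{m_1}$. Finitely many such steps prove (b). ∎

For the rest of this section, $\bar a=\bar a(t)$. Define
$$\|v\|_*=\|v\|_\infty+\|Dv\|_\infty+\operatorname*{ess\,sup}_{x_1}\|D_t^{1/2}v(\cdot,x_1,\cdot)\|_{L_2(dt\,dx')}.$$

**Lemma 3.2.** (a) *Let $v\in E(\Pi)$ solve $\bar{\mathcal P}_1v=\operatorname{div}g+f$. Suppose that $f,g,Dg$ have norm at most $1$ in $L_2\cap L_{d+3}$, and that $|g|\le1$. Then $\|v\|_*\le N$.*

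(b) *Let $v$ be a null solution of $\bar{\mathcal P}_1$ or $\bar{\mathcal P}_0$ in $Q_r$, $r\le1$, and let $\eta\in C_0^\infty(Q_r)$. Then $\|\eta v\|_*\le N_{\eta,r}\|v\|_{L_1(Q_r)}$.*

*Proof.* (a) For $j\ge2$, difference quotients show that $D_jv\in E(\Pi)$ and that $\bar{\mathcal P}_1D_jv=\operatorname{div}(D_jg+fe_j)$. By Lemma 3.1(a), $v$ and $D'v$ are bounded, and $v,Dv,DD'v\in L_2\cap L_{d+3}$.

Write the equation as
$$v_t-\bar a_{11}(\Delta v-v)=\operatorname{div}G+f+(\bar a_{11}-1)v,\qquad G=g+(\bar a-\bar a_{11}I)Dv.$$
The component $G_1$ does not involve $D_1v$. Hence $\operatorname{div}G\in L_2\cap L_{d+3}$ in $\mathbb R\times\Pi$, and the boundary trace of $G_1$ lies in $L_2\cap L_\infty$.

Translate $\partial\Pi$ to $\{x_1=0\}$, reflect, and use $\tilde t=\int_0^t\bar a_{11}$ as the time variable. We obtain
$$v_{\tilde t}-\Delta v+v=F+b(\tilde t,x')\,\delta_{\{x_1=0\}},\qquad\|F\|_{L_2\cap L_{d+3}}+\|b\|_{L_2\cap L_\infty}\le N.$$
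Here $b=0$ if $\Pi=\mathbb R^d$. For every $x_1\ne0$ we have $\iint|D_1\Gamma|\,d\tilde t\,dx'\le\frac12$. Convolution with $\Gamma$ therefore gives $|D_1v|\le N$.

Next take the Fourier transform in $(\tilde t,x')$, and put $k=(1+i\tau+|\xi'|^2)^{1/2}$. Then
$$\hat v(x_1)=\frac1{2k}\Big(\int e^{-k|x_1-y|}\hat F(y)\,dy+e^{-k|x_1|}\hat b\Big).$$
Since $\operatorname{Re}k\ge1$ and $|k|\ge|\tau|^{1/2}$,
$$|\tau|^{1/2}|\hat v(x_1)|\le\|\hat F\|_{L_2(dy)}+|\hat b|.$$
Plancherel's theorem gives the half-derivative bound in the variable $\tilde t$. Finally, $\|D_t^{1/2}\phi\|_{L_2(\mathbb R)}^2$ is a constant multiple of $\iint|\phi(t)-\phi(t')|^2|t-t'|^{-2}dt\,dt'$. This quantity changes by a bounded factor under a bi-Lipschitz change of time.

(b) Apply (a) with the data (3.2), using Lemma 3.1(b). For $\bar{\mathcal P}_0$, first multiply $v$ by $e^{-t}$. ∎

The normal derivative need not be continuous up to the boundary, because the conormal direction is only measurable in $t$. We therefore measure decay modulo arbitrary functions of $(t,x_1)$.

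**Lemma 3.3.** *Let $\Pi=\{x_1>\gamma\}$ and $\gamma\le\theta\le10^{-3}$. Let $v$ be a null solution of $\bar{\mathcal P}_0$ in $Q_{1/8}$, and let $\xi\in\mathbb R^{d-1}$. Put*
$$n=\inf_c\|v-c\|_{L_1(Q_{1/8})},\qquad e=\inf_\chi\|v-\xi\cdot x'-\chi(t,x_1)\|_{L_1(Q_{1/8})}.$$
*Then there is $\xi^*$ with $|\xi^*-\xi|\le Ne$ such that, on the full cylinder $Q_\theta$,*
$$|Dv^e|\le Nn,\qquad|v^e-\xi^*\cdot x'-v^e(t,x_1,0)|\le N\theta^2e,\qquad\operatorname{osc}v^e\le N\theta^2n+N(|\xi|+e).$$

*Proof.* The first bound follows from Lemma 3.2(b).

Let $\phi(x')$ be an even mollifier supported in $|x'|<1/32$, and let $*$ denote convolution in $x'$. The functions $v-\phi*v$ and $(D'\phi)*v-\xi$ are null solutions in $Q_{3/32}$. Their $L_1$ norms are at most $Ne$, because both expressions vanish when $v=\xi\cdot x'+\chi(t,x_1)$. Since
$$D'v-\xi=D'(v-\phi*v)+\big((D'\phi)*v-\xi\big),$$
Lemma 3.2(b) bounds $D'v-\xi$ locally by $Ne$. Applying that lemma again, now to $D'v-\xi$, gives
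$$|D'v-\xi|+|DD'v|\le Ne\quad\text{in }Q_{1/16}.$$
By (2.5) for $\Pi$, centred at $(0,\gamma e_1)$, we have $\operatorname{osc}_{Q_\theta}D'v^e\le N\theta e$. Let $\xi^*$ be the mean of $D'v^e$ over $Q_\theta$. Integrating in $x'$ gives the second bound.

For the third bound put $A=|\xi|+e$ and $V(t,x_1)=(\phi*v^e)(t,x_1,0)$. Then $|v^e-V|\le NA$ in $Q_\theta$. On a rectangle of fixed size centred at $(0,\gamma)$,
$$V_t-\bar a_{11}D_1^2V=D_1g+f,\qquad|g|+|f|\le NA.$$
Here $g$ is the odd extension of $\sum_{j\ge2}\bar a_{1j}\phi*D_jv$, and $f$ is the even extension of $\sum_{i\ge2}\sum_j\bar a_{ij}\phi*D_{ij}v$.

Pass to the time $\tilde t$. Subtract the one-dimensional heat potential of $D_1g+f$, with $g$ and $f$ set to zero outside the rectangle. This potential is even about $x_1=\gamma$ and is bounded by $NA$. The remainder is caloric, even, and has oscillation at most $N(n+A)$. Its spatial derivative vanishes at $x_1=\gamma$, so its oscillation over $Q_\theta$ is at most $N\theta^2(n+A)$. ∎

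## 4. Comparison with the flat problem

Rescale a cylinder from the assumption to $Q_1$, rotate so that $\nu=e_1$, and suppose that $R_0\ge10$ after rescaling. In the interior case let $\Pi=\mathbb R^d$ and $v^e=v$. In the boundary case let $\Pi=\{x_1>\gamma\}$. Put
$$S=\Omega_1(0)\setminus\Pi\subset\{|x_1|\le\gamma\},\qquad \mathfrak m=|a-\bar a|+1_S.$$
Then $\Pi\cap B_1\subset\Omega$, $\mathfrak m\le N$ and $\int_{C_1}\mathfrak m\le N\gamma$.

For $z,\varphi\in E$ with $z$ supported in $Q_1$, define the defect $\mathcal R=\mathcal B_1-\bar{\mathcal B}_1$. Explicitly,
$$\mathcal R(z,\varphi)=\int_{\mathbb R\times(\Pi\cap B_1)}(a-\bar a)Dz\cdot D\varphi+\int_{\mathbb R\times S}\big(-HD_t^{1/2}z\,D_t^{1/2}\varphi+aDz\cdot D\varphi+z\varphi\big).$$
Introduce the seminorm
$$[z]^2=\int_{C_1}\mathfrak m\,(|Dz|^2+|z|^2)+\int_{\mathbb R\times S}|D_t^{1/2}z|^2.$$
The definitions give
$$|\mathcal R(z,\varphi)|\le N[z][\varphi],\qquad[z]\le N\|z\|_E,\qquad[\phi^e]\le N\gamma^{1/2}\|\phi\|_*.\tag{4.1}$$

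Let $u$ be a null solution of $\mathcal P_0$ in $Q_1$ with $\|u\|_{L_1(C_1)}\le1$, and put $\tilde u=e^{-t}u$. Take $\eta\in C_0^\infty(Q_1)$ with $\eta=1$ on $Q_\rho$. By (K1) there is $w_\eta\in E(\Pi)$ such that
$$\bar{\mathcal B}_1(w_\eta,\phi)=-\mathcal R(\eta\tilde u,\phi^e)\quad\text{for all }\phi\in E(\Pi).\tag{4.2}$$
Put $v_\eta=\eta\tilde u-w_\eta$. Then $\bar{\mathcal B}_1(v_\eta,\phi)=\mathcal B_1(\eta\tilde u,\phi^e)$. If $\phi$ is supported in $Q_\rho$, then so is $\phi^e$. Hence $v_\eta$ is a null solution of $\bar{\mathcal P}_1$ in $Q_\rho$. By Lemma 2.2 and (4.1),
$$\|\eta\tilde u\|_E+\|w_\eta\|_{E(\Pi)}+\|v_\eta\|_{E(\Pi)}\le N_\eta.\tag{4.3}$$

**Proposition 4.1.** *Under A($\gamma$), there is a null solution $v$ of $\bar{\mathcal P}_0$ in $Q_{1/4}$ such that*
$$\|u-v^e\|_{L_1(C_{1/8})}+\int_{C_{1/4}}|a-\bar a||Du|\le N\gamma.$$

*Proof.* **Step 1: duality.** Let $|\psi|\le1_{Q_1}$. Let $\phi\in E(\Pi)$ solve the adjoint flat problem $\bar{\mathcal B}_1(z,\phi)=\int z\psi$ for all $z\in E(\Pi)$. Lemma 3.2(a) gives $\|\phi\|_*\le N$. Use this $\phi$ in (4.2), and apply (4.1). Taking the supremum over $\psi$ gives
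$$\|w_\eta\|_{L_1(Q_1\cap(\mathbb R\times\Pi))}\le N\gamma^{1/2}[\eta\tilde u].\tag{4.4}$$

**Step 2: an energy error of order $\gamma^{1/2}$.** Fix $\eta$ equal to $1$ on $Q_{3/4}$. Fix $\zeta\in C_0^\infty(Q_{3/4})$ equal to $1$ on $Q_{1/2}$. Put
$$V=(\zeta v_\eta)^e,\qquad z=\eta\tilde u-V.$$
By Lemma 3.2(b) and (4.1), $[V]\le N\gamma^{1/2}$.

Let $\varphi\in E$ be supported in $Q_{1/2}$. Then $\mathcal B_1(\eta\tilde u,\varphi)=0$. Also $\bar{\mathcal B}_1(V,\varphi)=0$, because the restriction of $\varphi$ to $\mathbb R\times\Pi$ is a test function for $v_\eta$. Therefore
$$|\mathcal B_1(z,\varphi)|=|\mathcal R(V,\varphi)|\le N\gamma^{1/2}\|\varphi\|_E.$$
Moreover $\|z\|_{L_1(C_{1/2})}\le N\gamma^{1/2}$. Over $\Pi$ we have $z=w_\eta$, so this follows from (4.3) and (4.4). Over $S$ it follows from $\|z\|_2\le N$ and $|S|\le N\gamma$.

Fix $\eta_1\in C_0^\infty(Q_{1/2})$ equal to $1$ on $Q_{1/4}$. Lemma 2.2 yields $\|\eta_1z\|_E\le N\gamma^{1/2}$. Multiplication by $\eta_1(\cdot,x)$ is bounded on $H^{1/2}(\mathbb R)$, and $V$ is supported in $Q_1$. Hence $[\eta_1V]\le N[V]$, and
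$$[\eta_1\tilde u]\le N\|\eta_1z\|_E+N[V]\le N\gamma^{1/2}.\tag{4.5}$$

**Step 3: duality again.** Insert (4.5) into (4.4), with $\eta_1$ in place of $\eta$. This bounds the $L_1$ norm of $w_{\eta_1}$ in (4.4) by $N\gamma$. By (4.5) and the Cauchy–Schwarz inequality,
$$\int_{C_{1/4}}\mathfrak m\,(|u|+|Du|)\le N\gamma.$$
This bounds the second term in the proposition, and also the integral of $|u|$ over the strip. Finally, $|v_{\eta_1}^e|\le N$ in $Q_{1/8}$ by Lemma 3.2(b), so its integral over the strip is at most $N\gamma$. Take $v=e^tv_{\eta_1}$. ∎

**Proposition 4.2.** *Under B($\gamma$), there are $V,W\ge0$ with $|Du|\le V+W$ in $C_{1/2}$ and*
$$\|V\|_{L_m(C_{1/2})}\le N_m\quad(2\le m<\infty),\qquad\|W\|_{L_1(C_{1/2})}\le N\gamma^{1/4}.$$

*Proof.* Fix $\eta$ equal to $1$ on $Q_{3/4}$. Over $\Pi$ take $V=e^t|Dv_\eta|$ and $W=e^t|Dw_\eta|$. Over $S$ take $V=0$ and $W=|Du|$. Lemma 3.1(b) bounds $V$. By (4.3), the strip contributes at most $N\gamma^{1/2}$ to $\|W\|_1$.

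To estimate $Dw_\eta$, let $\psi$ be a vector field with $|\psi|\le1_{Q_1}$. Solve $\bar{\mathcal B}_1(z,\phi)=\int Dz\cdot\psi$ for all $z\in E(\Pi)$. Lemma 3.1(a) gives $\|(D_t^{1/2}\phi,D\phi,\phi)\|_4\le N$.

Let $\chi\in C_0^\infty(-2,2)$ be a function of $t$ equal to $1$ on $(-1,1)$. The time term in $\mathcal R$ represents the local operator $\partial_t$. Hence
$$\int Dw_\eta\cdot\psi=-\mathcal R(\eta\tilde u,\phi^e)=-\mathcal R(\eta\tilde u,\chi\phi^e).$$
The commutator of $D_t^{1/2}$ with $\chi$ has kernel bounded by
$$N\min\{|t-t'|^{-1/2},|t-t'|^{-3/2}\}\,(1_{|t|<2}+1_{|t'|<2}),$$
so it maps $L_4(\mathbb R)$ to $L_2(\mathbb R)$. Hölder's inequality now gives $[\chi\phi^e]\le N\gamma^{1/4}$. The claim follows from (4.1) and (4.3). ∎

## 5. Reverse Hölder inequalities

This section proves the following local result.

**Theorem 5.1.** *Let $s\ge2$ and $r\le R_0/100$. Let $u$ be a null solution of $\mathcal P_0$ in $Q_{2r}(X)$. Then*
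$$\langle Du\rangle_{s,Q_r(X)}\le N_0\langle Du\rangle_{1,Q_{2r}(X)}\tag{5.1}$$
*in each of the following cases:*

(A) *A($\gamma$) holds and $\gamma s\le c(d,\delta)$. Here $N_0=N_0(d,\delta)$.*

(B) *B($\gamma$) holds and $\gamma\le\gamma_0(d,\delta,s)$. Here $N_0=N_0(d,\delta,s)$.*

### 5.1. Growth at the boundary

**Lemma 5.2.** *Assume A($\gamma$). Let $u$ be a null solution of $\mathcal P_0$ in $Q_r(X)$, where $x\in\partial\Omega$ and $r\le R_0$. Then*
$$\langle Du\rangle_{1,Q_\rho(X)}\le N(r/\rho)^{N\gamma}\langle Du\rangle_{1,Q_r(X)}\qquad(0<\rho\le r).$$

*Proof.* Take $X=0$. Let $r_k=\theta^kr/10$, and let $\nu_k$ be the vector given by the assumption for $Q_{r_k}$. We construct $\xi_k\perp\nu_k$, starting from $\xi_0=0$, and set
$$n_k=r_k^{-1}\inf_c\langle u-c\rangle_{1,Q_{r_k}},\qquad e_k=r_k^{-1}\inf_\chi\langle u-\xi_k\cdot y-\chi(t,y\cdot\nu_k)\rangle_{1,Q_{r_k}}.$$

Rescale and rotate so that $r_k=1$ and $\nu_k$ is the first coordinate vector. Apply Proposition 4.1 to $u-c$. It gives a flat null solution $v$ with $\|u-v^e\|_{L_1(C_{1/8})}\le N\gamma n_k$. Apply Lemma 3.3 with $\xi=\xi_k$. Its quantities satisfy $n\le Nn_k$ and $e\le N(e_k+\gamma n_k)$.

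Let $\xi_{k+1}$ be the orthogonal projection of $\xi^*$ onto $\nu_{k+1}^\perp$. The discarded component of $\xi^*\cdot y$ is a function of $y\cdot\nu_{k+1}$, so it can be absorbed into $\chi$. By Lemma 2.1(b), for $(t,y)\in Q_\theta$,
$$|v^e(t,y\cdot\nu_k,0)-v^e(t,y\cdot\nu_{k+1},0)|\le N\gamma n_k.$$
Consequently
$$e_{k+1}\le N\theta e_k+N_\theta\gamma n_k,\qquad n_{k+1}\le(N\theta+N_\theta\gamma)n_k+N_\theta(|\xi_k|+e_k).$$
Fix $\theta(d,\delta)$ with $N\theta\le1/4$. For small $\gamma$ and some $b=b(d,\delta)\ge1$, we obtain
$$e_{k+1}\le\tfrac12e_k+b\gamma n_k,\qquad|\xi_{k+1}|\le|\xi_k|+be_k+b\gamma n_k,\qquad n_{k+1}\le\tfrac12n_k+b(|\xi_k|+e_k).$$

Put $b_1=2b+4b^2$ and $\Lambda_k=|\xi_k|+2be_k+b_1\gamma n_k$. The three inequalities give
$$\Lambda_{k+1}\le\Lambda_k+bb_1\gamma(|\xi_k|+e_k)\le(1+bb_1\gamma)\Lambda_k.$$
Since $e_0\le n_0$, the third inequality then gives $n_k\le N(1+bb_1\gamma)^kn_0$. The lemma follows from (2.4) and (2.5). ∎

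### 5.2. The interior

**Lemma 5.3.** *Assume A($\gamma$), with $s\ge2$ and $\gamma s\le c(d,\delta)$. Let $u$ be a null solution of $\mathcal P_0$ in $Q_r\subset\mathcal Q$, where $r\le R_0$. Then $\langle Du\rangle_{s,Q_{r/2}}\le N\langle Du\rangle_{1,Q_r}$.*

*Proof.* By covering, it suffices to estimate $\langle Du\rangle_{s,P_0}$ for a cube $P_0$ such that the tenfold dilate of $P_0^*$ lies in $Q_r$. Following [DSK], we combine a weak $(1,1)$ bound with the oscillation
$$o(Q)=\min_{\xi\in\mathbb R^d}\langle Du-\xi\rangle_{1/2,Q}.$$
We use the standard fact that the exponent on the right of a reverse Hölder inequality, valid on all subcylinders, can be lowered to any positive number. This follows from the iteration used in Lemma 2.2.

**Step 1: decay of the oscillation.** Let $Q_\rho=Q_\rho(Y)\subset P_0^*$. By (2.4), (2.5) and the fact just recalled,
$$\langle Du\rangle_{1,Q_{\rho/2}}\le N\langle Du\rangle_{1/2,Q_\rho}.$$
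Apply Proposition 4.1 to $u-c$ in $Q_{\rho/20}$, and use (2.5). The function $G=(a-\bar a)Du\,1_{Q_{\rho/80}}$ then satisfies
$$\|G\|_1\le N\gamma|Q_\rho|\langle Du\rangle_{1/2,Q_\rho}.$$

Let $w$ solve $\bar{\mathcal P}_0w=\operatorname{div}G$ in $\mathbb R^{d+1}$, with $w=0$ for large negative $t$. The map $G\mapsto Dw$ is bounded on $L_2$. Its kernel is the spatial Hessian of the Gaussian with covariance $\int_{t'}^t(\bar a+\bar a^T)$. At parabolic distance $\ell$, this kernel, its spatial derivatives and its time derivatives are bounded by $N\ell^{-d-2}$, $N\ell^{-d-3}$ and $N\ell^{-d-4}$ respectively. The map is therefore of weak type $(1,1)$, and Kolmogorov's inequality gives
$$\langle Dw\rangle_{1/2,Q_\rho}\le N\gamma\langle Du\rangle_{1/2,Q_\rho}.$$

The function $v=u-w$ is a flat null solution in $Q_{\rho/80}$, and so is each component of $Dv-\xi$. By Lemma 3.2(b), (2.5) and the lowering of the exponent, for small $\theta$,
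$$\operatorname{osc}_{Q_{\theta\rho}}Dv\le N\theta\langle Dv-\xi\rangle_{1/2,Q_{\rho/80}}.$$
Hence
$$o(Q_{\theta\rho})\le N\theta\,o(Q_\rho)+N_\theta\gamma\langle Du\rangle_{1/2,Q_\rho}.$$

If $R$ is a subcube of a cube $P$ of side $\ell$, then $Q_{d\ell}(X_R)\subset P^*$. So there is $j_0(d,\delta)$ such that
$$o(R^*)\le\tfrac12o(P^*)+N\gamma\langle Du\rangle_{1/2,P^*}$$
whenever $R$ lies $j_0$ dyadic levels below a dyadic $P\subset P_0$. Put $A_0=\langle Du\rangle_{1/2,P_0^*}$. By iteration, if $R$ lies $j$ levels below $P_0$, then
$$o(R^*)\le N2^{-j/j_0}A_0+N\gamma\max_{R\subset P\subset P_0}\langle Du\rangle_{1/2,P^*},\tag{5.2}$$
where the maximum is over dyadic $P$.

**Step 2: stopping.** Let $\xi_P$ attain $o(P^*)$. Starting from $P_0$, form generations using the stopping cubes of $(P,|Du-\xi_P|^{1/2},L_0)$. By (S1), generation $i$ has measure at most $2^{-i}|P_0|$.

Consider a chain $P_0\supset P_1\supset\cdots$ with $P_i$ in generation $i$, and put
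$$\Sigma_i=A_0+\sum_{l<i}o(P_l^*).$$
By (S3), $\langle Du-\xi_{P_l}\rangle_{1/2,P^*}\le No(P_l^*)$ for all dyadic $P$ with $P_{l+1}\subset P\subset P_l$. In particular $|\xi_{P_{l+1}}-\xi_{P_l}|\le No(P_l^*)$. Thus $|\xi_{P_i}|\le N\Sigma_i$, and the maximum in (5.2) for $R=P_i$ is at most $N\Sigma_i$.

The cube $P_i$ lies at least $i$ levels below $P_0$. So (5.2) gives
$$\Sigma_{i+1}\le(1+N2^{-i/j_0}+N\gamma)\Sigma_i,\qquad\text{and hence}\qquad\Sigma_i\le Ne^{N\gamma i}A_0.$$
By (S2), $|Du|\le N\Sigma_{i+1}$ a.e. on $P_i$ outside the next generation. Therefore
$$\langle Du\rangle_{s,P_0}^s\le(NA_0)^s\sum_{i\ge0}2^{-i}e^{N\gamma s(i+1)}.$$
The series is at most $10$ when $\gamma s\le c(d,\delta)$. ∎

### 5.3. Proof of Theorem 5.1

**Case (A).** Put $A=\langle Du\rangle_{1,Q_{2r}(X)}$ and $\varrho(y)=\min\{\operatorname{dist}(y,\partial\Omega),r/100\}$. For $Y=(t',y)\in C_r(X)$ and $\varrho=\varrho(y)$,
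$$\langle Du\rangle_{s,Q_{\varrho/2}(Y)}\le N\langle Du\rangle_{1,Q_\varrho(Y)}\le N(r/\varrho)^{N\gamma}A.$$
The first inequality is Lemma 5.3. The second is trivial if $\varrho=r/100$. Otherwise it follows from Lemma 5.2 at a boundary point nearest to $y$, with radii $2\varrho$ and $r/2$.

By Vitali's lemma, choose disjoint cylinders $Q_{\varrho_i/10}(Y_i)$ such that the $Q_{\varrho_i/2}(Y_i)$ cover $C_r(X)$. If $N\gamma s\le1/2$, Lemma 2.1(a) gives
$$\int_{C_r(X)}|Du|^s\le(NA)^s\int_{C_{2r}(X)}(r/\varrho)^{1/2}\le(NA)^s|Q_r|.$$

**Case (B).** We use the argument of Caffarelli–Peral [CP] and Shen [Sh]. Let $P$ be a cube of side $\ell$ with $P^*\subset Q_{2r}(X)$, and put $A_P=\langle Du\rangle_{1,P^*}$.

Cover $C_{3d\ell/2}(X_P)$ by boundedly many cylinders $Q_{\rho/2}(Y)$ with $\rho$ comparable to $\ell$. We can arrange that $Q_{10\rho}(Y)\subset P^*$, and that either $y\in\partial\Omega$ or $B_{2\rho}(y)\subset\Omega$. By Proposition 4.2 and (2.5), $|Du|\le V+W$ on $C_{3d\ell/2}(X_P)$, where
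$$\|V\|_{2s}^{2s}\le N_sA_P^{2s}|P|,\qquad\|W\|_1\le N\gamma^{1/4}A_P|P|.$$

The stopping cubes $R$ of $(P,|Du|,L)$ satisfy $|R^*|\le|P^*|/L$. For large $L$, this gives $R^*\subset Q_{3d\ell/2}(X_P)$. They are therefore contained in $\{M(V+W)>LA_P\}$, and
$$\sum|R|\le(N_sL^{-2s}+N\gamma^{1/4})|P|.$$
Choose $L$ large, and then $\gamma$ small, so that this is at most $\frac12(2^{d+2}L)^{-s}|P|$. We have $A_R\le2^{d+2}LA_P$ by (S3), and $|Du|\le LA_P$ off the stopping cubes by (S2). Summing over generations gives $\langle Du\rangle_{s,P}^s\le2(LA_P)^s$. A covering argument proves (5.1). ∎

## 6. Proof of Theorems 1 and 2

Let $s$ be the least integer with $s\ge2^{d+3}\Theta$. Under the hypotheses of either theorem, (5.1) holds for $\mathcal P_0$ and for its adjoint. No further smallness of $\gamma$ will be needed.

Replace $R_0$ by $\min\{R_0,\lambda^{-1/2}\}$ and rescale. This preserves the constants of the weights. We may thus assume that $R_0=1$ and $\lambda\le1$, and allow $N$ to depend on $d,\delta,p,q,K,\lambda$. The new $\lambda$ equals the original $\min\{1,\lambda R_0^2\}$.

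### 6.1. A bilinear estimate

**Lemma 6.1.** *Let $u$ be a null solution of $\mathcal P_\lambda$ in any cylinder $Q_{2r}$, and put $U=(Du,u)$. Then $\langle U\rangle_{s,Q_r}\le N\langle U\rangle_{1,Q_{2r}}$.*

*Proof.* For $r\le2$, apply (5.1) and (2.5) to $e^{\lambda t}u$ on smaller cylinders, and cover.

Let $r>2$. Summing the case just proved over cylinders of a fixed small radius gives
$$\|U\|_{L_s(C_r)}\le N\|U\|_{L_2(C_{5r/4})},\qquad\|U\|_{L_2(C_{3r/2})}\le N\|U\|_{L_1(C_{2r})}.$$
Applying (2.3) $d+2$ times gives $\|U\|_{L_2(C_{5r/4})}\le Nr^{-d-2}\|U\|_{L_2(C_{3r/2})}$. Combining the three bounds proves the lemma. ∎

For $F\in L_2(\mathcal Q)^{d+1}$, let $u\in E$ solve $\mathcal B_\lambda(u,\varphi)=\int F\cdot(D\varphi,\varphi)$, and put $TF=(Du,u)$. Then $T$ is bounded on $L_2$, and $T^*$ is the corresponding operator for the adjoint problem. Write $M_mF=(M|F|^m)^{1/m}$.

The next lemma is a sparse domination argument of the kind used in [L] and [SWW].

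**Lemma 6.2.** *Let $m=(s/2)'$. For bounded $F,G$ with bounded support,*
$$\int|TF||G|\le N\int M_mF\,M_mG.\tag{6.1}$$

*Proof.* Suppose that $T$ is bounded on $L_k$ for some $k\in(1,2]$. For a cube $P$, put $F_P=F1_{P^*}$. Take the stopping cubes $R$ of $(P,|F_P|^k+|TF_P|^k,L_0)$. By (S2), $|TF_P|\le N\langle F\rangle_{k,P^*}$ on $P\setminus\bigcup R$.

The function $F_P-F_R$ vanishes in $R^*$. Lemma 6.1, the $L_k$ bound and (S3) give
$$\langle T(F_P-F_R)\rangle_{s,R}\le N\big(\langle TF_P\rangle_{k,R^*}+\langle F\rangle_{k,R^*}\big)\le N\langle F\rangle_{k,P^*}.$$
By Hölder's inequality,
$$\int_P|TF_P||G|\le N|P|\langle F\rangle_{k,P^*}\langle G\rangle_{s',P}+\sum_R\int_R|TF_R||G|.$$

Start with a cube containing both supports, and iterate. The remainder tends to zero by (S1), because $\int_R|TF_R||G|\le N\|F\|_\infty\|G\|_\infty|R|$. The sets $P\setminus\bigcup R$ that arise are disjoint, and each has measure at least $|P|/2$. Hence
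$$\int|TF||G|\le N\int M_kF\,M_{s'}G.$$

With $k=2$, this shows that $T$ is bounded on $L_{s/2}$. The same holds for $T^*$, so $T$ is bounded on $L_m$. We may therefore take $k=m$. Since $s'<m$, this proves (6.1). ∎

We next check that $\omega_1\in A_{p/m}$. The dual weight of $\omega_1$ for the exponent $p/m$ is $\sigma_1^{1+\varepsilon}$, where
$$1+\varepsilon=\frac{p-1}{p/m-1}=\frac1{1-2p'/s}\le1+\frac{4p'}s\le1+\frac1{2^{d+1}[\sigma_1]_\infty}.$$
So (K3) gives $[\omega_1]_{A_{p/m}}\le N$. In the same way, $\sigma_1\in A_{p'/m}$, $\omega_2\in A_{q/m}$ and $\sigma_2\in A_{q'/m}$.

Weighted inequalities in one of the variables $t$, $x$ extend to the mixed-norm spaces: use Fubini's theorem for $q=p$, and then extrapolate in $t$. Since $M\le NM_tM_x$, the operator $M_m$ is bounded in the norms of $\mathbb X$ and $\mathbb X'$, taken over $\mathbb R^{d+1}$. Thus (6.1) gives
$$\|TF\|_{\mathbb X}\le N\|F\|_{\mathbb X}.\tag{6.2}$$

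### 6.2. Half derivatives

Put
$$\mathbb W=\{u:u,Du\in\mathbb X\},\qquad\mathbb V=\{u\in\mathbb W:u_t\in\mathbb X\},$$
and define $\mathbb W'$ and $\mathbb V'$ similarly with $\mathbb X'$. Since $|D_t^{1/2}u|\le N(M_tu+M_tu_t)$, we have $\mathbb V\subset\mathbb H$.

Time mollification and time cutoffs $\chi(t/n)$ converge to the identity in $\mathbb V$ and in $\mathbb H$. Indeed, the commutator of $D_t^{1/2}$ with $\chi(t/n)$ is bounded by $Nn^{-1/2}M_t$. It follows that $\mathbb V'$ is dense in $\mathbb H'$. By the Fourier transform, for $u\in\mathbb H$ and $\varphi\in\mathbb V'$,
$$\int HD_t^{1/2}u\,D_t^{1/2}\varphi=\int u\varphi_t,\qquad\int D_t^{1/2}u\;\varphi=\int u\,D_t^{1/2}\varphi.\tag{6.3}$$

Fix $0\le\phi\in C_0^\infty(B_1)$ with $\phi=1$ on $B_{1/2}$. For $k\ge1$ and $\rho_k=2^{-k}/10$, define
$$S_kv(x)=\frac{\int_\Omega\phi((x-y)/\rho_k)v(y)\,dy}{\int_\Omega\phi((x-y)/\rho_k)\,dy}.$$
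Lemma 2.1(a), Lemma 2.1(c) and $S_k1=1$ give
$$|S_kv|+|S_k^*v|+2^{-k}|DS_k^*v|\le NM_xv,\qquad2^k|v-S_kv|+|DS_kv|\le NM_x(Dv).\tag{6.4}$$

Let $\beta\in C_0^\infty(-2,2)$ be even and equal to $1$ on $[-1,1]$. Let $h_n$ be obtained from $h$ by the time multiplier $\beta(4^{-n}\tau)$. Then $h_n\to h$ in $\mathbb X$.

**Lemma 6.3.** *For $h\in\mathbb X$ and $n\ge1$, there is $w\in\mathbb V$ such that*
$$\|w\|_{\mathbb H}\le N\|h\|_{\mathbb X},\qquad\Big|\int(D_t^{1/2}h_n-w_t)\varphi\Big|\le N\|h\|_{\mathbb X}\|\varphi\|_{\mathbb W'}\quad(\varphi\in\mathbb W'),$$
*with $N$ independent of $n$. The same holds with primed and unprimed spaces exchanged.*

*Proof.* Call $(A_k)_{k\ge1}$ an *LP family* if $A_k$ has symbol $\psi(4^{-k}\tau)$ for some fixed $\psi\in C_0^\infty(\mathbb R\setminus\{0\})$. The weighted Littlewood–Paley and Fefferman–Stein inequalities give
$$\big\|\|M_xA_kh\|_{\ell_2}\big\|_{\mathbb X}\le N\|h\|_{\mathbb X},\qquad\Big\|\sum_kA_kf_k\Big\|_{\mathbb X}\le N\big\|\|f_k\|_{\ell_2}\big\|_{\mathbb X},\tag{6.5}$$
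and likewise in $\mathbb X'$.

There are LP families $A_k$ and $A_k'$ such that
$$D_t^{1/2}(h_k-h_{k-1})=2^kA_kh=\partial_t(2^{-k}A_k'h).$$
Let $\Delta_k$ be an LP family with real even symbols, equal to $1$ on the supports of the symbols of $A_k$. Set
$$w=\sum_{k=1}^n2^{-k}S_k^*A_k'h.$$
By (6.4), each of $w$, $Dw$ and $D_t^{1/2}w$ has the form $\sum\Delta_kf_k$, where $|f_k|\le NM_xA_k''h$ for some LP family $A_k''$. So (6.5) gives the first bound.

For the second bound, write
$$\int(D_t^{1/2}h_n-w_t)\varphi=\int D_t^{1/2}h_0\;\varphi+\sum_{k=1}^n\int A_kh\cdot2^k(I-S_k)\Delta_k\varphi.$$
Here $|D_t^{1/2}h_0|\le NM_th$. By (6.4), $|2^k(I-S_k)\Delta_k\varphi|\le NM_x(\Delta_kD\varphi)$. The Cauchy–Schwarz inequality in $k$ and (6.5) finish the proof. ∎

### 6.3. Existence and uniqueness

**Existence for $h=0$.** Approximate $g,f$ in $\mathbb X$ by bounded functions with bounded support. By (6.2), the energy solutions converge to some $u\in\mathbb W$ with $\|u\|_{\mathbb W}\le N\|(g,f)\|_{\mathbb X}$. The identity
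$$\int(-u\varphi_t+aDu\cdot D\varphi+\lambda u\varphi)=\int(-g\cdot D\varphi+f\varphi)\tag{6.6}$$
holds for all $\varphi$ with bounded support such that $\varphi,\varphi_t,D\varphi$ are bounded.

Such functions are dense in $\mathbb V'$. To see this, cut off, mollify in $t$, and apply $S_k$. At distance greater than $\rho_k$ from $\partial\Omega$, the operator $S_k$ is an ordinary mollifier. So (6.4) and dominated convergence give convergence in $\mathbb V'$. Hence (6.6) holds for all $\varphi\in\mathbb V'$.

Let $\psi\in C_0^\infty(\mathcal Q)$. Apply Lemma 6.3 to $\psi$ in $\mathbb X'$, and test (6.6) with the resulting $w\in\mathbb V'$. This gives
$$\Big|\int uD_t^{1/2}\psi_n\Big|\le\Big|\int uw_t\Big|+N\|u\|_{\mathbb W}\|\psi\|_{\mathbb X'}\le N\|(g,f)\|_{\mathbb X}\|\psi\|_{\mathbb X'}.$$
Letting $n\to\infty$, we obtain $\|D_t^{1/2}u\|_{\mathbb X}\le N\|(g,f)\|_{\mathbb X}$. By (6.3) and density, $u$ satisfies (1.2).

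**Existence for general $h$.** By linearity we may take $g=f=0$. Let $w$ be given by Lemma 6.3. By the Hahn–Banach theorem,
$$D_t^{1/2}h_n-w_t=\operatorname{div}g_n+f_n$$
as functionals on $\mathbb W'$, with $\|(g_n,f_n)\|_{\mathbb X}\le N\|h\|_{\mathbb X}$. By the previous step, solve
$$\mathcal P_\lambda z=\operatorname{div}(g_n+aDw)+f_n-\lambda w.$$
Then $u_n=w+z$ solves $\mathcal P_\lambda u_n=D_t^{1/2}h_n$, and $\|u_n\|_{\mathbb H}\le N\|h\|_{\mathbb X}$. The space $\mathbb H$ is reflexive. A weak limit of a subsequence is a solution with the required bound.

**Uniqueness.** Let $u\in\mathbb H$ solve the homogeneous problem, and let $\psi\in C_0^\infty(\mathcal Q)$. The construction of (6.6) also applies to the adjoint problem in $\mathbb X'$. It gives $v\in\mathbb W'$ such that
$$\int(v\varphi_t+aD\varphi\cdot Dv+\lambda\varphi v)=\int\psi\varphi\qquad(\varphi\in\mathbb V).$$
Let the subscript $\varepsilon$ denote time mollification with an even kernel. Take $\varphi=u_\varepsilon$ here, and take $\varphi=v_\varepsilon$ in the equation for $u$. The two time terms coincide. Subtracting and letting $\varepsilon\to0$ gives $\int\psi u=0$. Hence $u=0$.

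This proves Theorems 1 and 2. ∎

## 7. Proof of Theorem 3

Let $(\rho,\vartheta)$ be polar coordinates in the $(x_1,x_2)$-plane. The weight $\omega_1=\rho^{\kappa-2}$ satisfies $[\omega_1]_\infty\le N[\omega_1]_{A_1}\le N/\kappa$. The weight $\sigma_1$ is a power of $\rho$ with exponent in $[0,2]$. Its supremum on any cube is comparable to its mean, so $[\sigma_1]_\infty\le N$. Hence $\Theta\le Np/\kappa$, and it suffices to find examples with $\gamma\le N\kappa/p$.

Put $\alpha=1-\kappa/p\in[0.9,1)$. We use two classical singular solutions.

1. *A corner.* Let $a=I$, $\Omega=\{0<\vartheta<\pi/\alpha\}$ and $u_*=\rho^\alpha\cos\alpha\vartheta$. The domain lies above a graph with Lipschitz constant at most $N(1-\alpha)$.
2. *Meyers' example* [M]. Let $\Omega=\mathbb R^d$, $a=I+(\alpha^{-2}-1)D\rho\otimes D\rho$ and $u_*=\rho^\alpha\cos\vartheta$. Here $|a-I|\le N(1-\alpha)$.

In both cases A($\gamma$) holds with $\delta=1/2$ and $\gamma\le N\kappa/p$. In both cases $u_*$ is a stationary null solution of $\mathcal P_0$, and $|Du_*|\ge\alpha\rho^{\alpha-1}$.

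Let $u_0=\eta_1(\rho)\eta_2(t,x_3,\dots,x_d)u_*$, where $\eta_1,\eta_2$ are smooth compactly supported cutoffs equal to $1$ near the origin. Then $u_0\in E$. Because $\eta_1$ is radial, $u_0$ solves the conormal problem $\mathcal P_\lambda u_0=f$ with $f$ bounded and of bounded support. Thus $f\in\mathbb X$. However,
$$\int_0^1\rho^{(\alpha-1)p}\rho^{\kappa-2}\,\rho\,d\rho=\int_0^1\rho^{-1}\,d\rho=\infty,$$
so $Du_0\notin\mathbb X$.

Suppose that some $u\in\mathbb H$ solves $\mathcal P_\lambda u=f$. We have $p,q\ge2$, the weight $\sigma_1$ is locally bounded, and $\omega_1\ge R^{-2}$ on $B_R$ for $R\ge1$. Hence $u-u_0$ is a null solution of $\mathcal P_\lambda$ in $\mathbb R^{d+1}$, and $\|u-u_0\|_{L_2(C_R)}$ grows at most polynomially in $R$. Iterating (2.3) gives, for every $k$,
$$\|u-u_0\|_{L_2(C_R)}\le N_{k,\lambda}R^{-k}\|u-u_0\|_{L_2(C_{2R})}.$$
Letting $R\to\infty$ yields $u=u_0$, a contradiction. ∎

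Unique solvability means that $\mathcal B_\lambda$ defines an isomorphism $\mathbb H\to(\mathbb H')^*$. By duality and time reversal, the same examples therefore show that the conclusion of Theorem 1 fails for $(p',q',\sigma_1,\sigma_2)$, which has the same $\Theta$. So the threshold is also optimal as $p\downarrow1$.
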